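\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newcommand{\Ch}{\hat{\bf C}}
\newcommand{\HH}{{\bf H}^3}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\eps}{\varepsilon}
\newcommand{\main}[2]{\medskip\noindent{\bf Theorem #1.} {\sl #2}\medskip}
\newcommand{\sub}[1]{\medskip\noindent{\bf #1}\medskip\par\noindent}

\begin{document}
\title{Rigidity and Flexibility of Circle Packing Limit Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $G\subset PSL(2,{\bf C})$ be a geometrically finite Kleinian group whose limit set $\Lambda(G)$ is a circle packing. Keen, Maskit and Series \cite{KMS} found a large supply of such groups, the maximally parabolic ones. They proved that a maximally parabolic pinched function group is determined by its isomorphism class and its parabolic elements. An isomorphism preserving parabolics induces a homeomorphism of limit sets \cite{Tu}, so their theorem says that certain homeomorphisms between circle packings are M\"obius.

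In this paper we dispense with both the isomorphism and the second group. We call $\Lambda(G)$ {\it rigid} if every homeomorphism of it onto any circle packing is the restriction of a M\"obius transformation, possibly orientation reversing. The second packing need have no symmetries, and may have positive area. We determine exactly when $\Lambda(G)$ is rigid.

The answer is given in terms of {\it clusters} of discs. Roughly speaking, one joins tangent discs together, and then repeatedly joins two families of discs whose closures share uncountably many points. The definition is in section 2. Our results are as follows.

\main{I}{If the discs of $\Lambda(G)$ form a single cluster, then $\Lambda(G)$ is rigid. In particular, this holds for every maximally parabolic pinched function group whose limit set is not a circle.}

\main{II}{If there is more than one cluster, then $\Lambda(G)$ is not rigid.}

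\main{III}{There is a maximally parabolic group whose limit set contains no Sierpi\'nski carpet and is not rigid.}

Whether there is a single cluster can be read off from the topology of a compact core of $\HH/G$. There is just one, for example, if the core is a compression body or a book of $I$-bundles. The first two theorems settle the question for all maximally parabolic groups, since these are geometrically finite \cite{KMS}. We do not treat geometrically infinite groups.

Two recent results are close to ours. Luo and Zhang \cite{LZ} showed that if the tangency graph of $\Lambda(G)$ is connected, then this plane graph determines the packing. Theorem I allows the graph to be disconnected, as it already is for doubly cusped groups of closed surfaces. Ha\"issinsky and Luo \cite{HL} showed that every homeomorphism between two carpet-free packings is M\"obius, provided both are limit sets of geometrically finite groups. They also showed that $\Lambda(G)$ has uncountably many self-homeomorphisms if it contains a carpet, which gives theorem II in that case. By theorem III, their criterion does not survive when the second packing is arbitrary. The new packings in that theorem are therefore not limit sets of geometrically finite groups.

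For theorem I we construct random chains of discs, which supply lower bounds of the kind used in Schramm's transboundary extremal length \cite{Sc}. We then reflect and apply a criterion for quasiconformality, as Ntalampekos \cite{N3} did for circle domains. For theorem II we combine Bing shrinking \cite{Da} with thin tentacles drawn out at points of zero capacity. Such tentacles occur in the work of Bishop \cite{Bi} and Ntalampekos \cite{N4} on non-removable sets. An analogue of theorem II for removability, in which nothing has to stay round, is \cite[Theorem 1.9]{N5}; we do not use it.

Section 1 collects the results we quote. Clusters and chains are studied in section 2, and theorem I is proved in section 3. In section 4 we shrink clusters by maps which ignore roundness. In section 5 we restore roundness and prove theorem II. Section 6 contains the example.

\section{Preliminaries}

\sub{1.1. Basics.}
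A {\it circle packing} is a compact set $\Lambda\subset\Ch$ with empty interior whose complement is a union of at least three disjoint open round discs. Their closures are the {\it discs} of the packing. At most two discs pass through any point, and a point of $\Lambda$ on no disc is {\it buried}. A family of sets is {\it null} if, for each $\eps>0$, only finitely many members have diameter greater than $\eps$. The discs form a null family.

The boundary circles are the only Jordan curves in $\Lambda$ that do not separate it \cite[\S2]{BKM}. Hence a homeomorphism between packings extends to a homeomorphism of $\Ch$ taking discs to discs. Distances on $\Ch$ are spherical, and $o$ is the centre of the ball model of $\HH$.

From now on $G$ is geometrically finite and $\Lambda=\Lambda(G)$ is a circle packing. Passing to a subgroup of finite index, we assume that $G$ is torsion free. There are finitely many orbits of discs, each boundary circle is the limit set of its stabiliser, and $\Lambda$ has zero area. The points of tangency are exactly the rank 1 parabolic points. The convex hull of $\Lambda$ is the complement of the open half-spaces over the discs, and its quotient has finite volume.

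Every finitely generated subgroup $H$ of $G$ is geometrically finite (Thurston; see \cite{Mo}). Every point of $\Lambda(H)$ is the limit of a sequence $g_n(o)$, where $g_n$ is a path in a Cayley graph of $H$ \cite{Fd}. For two such subgroups, Susskind and Swarup \cite{SS} proved that
\begin{equation}\label{ss}
\Lambda(H_1)\cap\Lambda(H_2)=\Lambda(H_1\cap H_2)\cup P,
\end{equation}
where $P$ consists of the points at which $H_1$ and $H_2$ have rank 1 parabolic stabilisers that together generate a group of rank 2.

\sub{1.2. Reflections.}
Let $Q$ be a family of at least three round discs with disjoint interiors, and let $\Gamma(Q)$ be the group generated by the reflections $r_D$, $D\in Q$. The {\it reflected discs} are the discs $\gamma(D)$, where $D\in Q$ and $\gamma$ is a reduced word not ending in $r_D$. We call $Q$ {\it dissipative} if almost every point lies in only finitely many of them. We need the following facts from \cite{BKM}.

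The reflected discs form a null family. So if a homeomorphism takes the discs of $Q$ to round discs, its restriction to the complement of their interiors extends by reflection to a homeomorphism of $\Ch$. The extension is quasiconformal if the original map is. In particular, such quasiconformal maps preserve dissipativity.

If $\phi$ is any quasiconformal map, there is a quasiconformal $\psi$, conformal almost everywhere off the sets $\phi(D)$, such that every $\psi\phi(D)$, $D\in Q$, is round. Finally, a quasiconformal map taking a packing of zero area to a circle packing is M\"obius on the packing.

\sub{1.3. A criterion for quasiconformality.}
For a Euclidean disc $B$, let $\lambda B$ be the concentric disc with $\lambda$ times the radius. An open set $A$, not necessarily connected, is {\it $\lambda$-round} if $B\subset A\subset\lambda B$ for some open disc $B$. Let $h$ be an orientation preserving homeomorphism of $\bf C$. Suppose that, for some $\lambda$, every point outside a set of $\sigma$-finite length lies in arbitrarily small open sets $A$ such that $A$ and $h(A)$ are both $\lambda$-round. Then $h$ is quasiconformal. This is the main theorem of \cite{N1}; sets of $\sigma$-finite length are exceptional sets for that theorem by \cite{N2}.

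\section{Clusters and chains}

For a set $\cal A$ of discs, let $|{\cal A}|$ be the closure of their union.

\begin{defn}
A partition of the discs of $\Lambda$ is {\it separated} if tangent discs lie in the same part, and $|{\cal A}|\cap|{\cal B}|$ is countable for any two distinct parts. The {\it clusters} are the parts of the finest separated partition.
\end{defn}

Recall from \cite{KMS} that the {\it augmented components} are the components of the tangency graph. Suppose that a partition is $G$-invariant, and that a part $\cal A$ has finitely generated stabiliser $H$. Then $H$ has finitely many orbits in $\cal A$, and $|{\cal A}|$ is the union of $\Lambda(H)$ and the discs of $\cal A$.

\begin{prop}\label{hier}
The finest separated partition exists, and its parts have finitely generated stabilisers. It is obtained from the partition into augmented components in finitely many steps. Each step merges pairs of parts that are preserved by a common non-elementary subgroup.
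\end{prop}

\begin{proof}
Let $M$ be the natural truncation of \cite{KMS}. It is a compact irreducible $3$-manifold, bounded by cusp tori and a surface $\partial_0M$. In the universal cover, the components over $\partial_0M$ correspond to the augmented components.

We construct a decreasing sequence of compact submanifolds $N$, starting with $M$ minus an open collar of $\partial_0M$. Let $W$ be the closure of $M-N$, and let $S=N\cap W$. Put two discs in the same part if they lie on the same component of the preimage $\tilde W$ of $W$. These parts have finitely generated stabilisers. We make two kinds of move.

(A) If a component of $S$ of genus at least $2$ is compressible in $N$, delete from $N$ a neighbourhood of a compressing disc.

(B) If (A) is impossible, and $N$ contains a $\pi_1$-injective $I$-bundle over a connected surface of negative Euler characteristic, with horizontal boundary in $S$, delete the bundle.

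Every component of $W$ continues to meet $\partial_0M$. The components of $N$ remain irreducible and $\pi_1$-injective, and $S$ contains no spheres. Each move raises $\chi(S)$ by at least $2$, so the process stops. Move (A) does not change the partition. Move (B) joins the components of $\tilde W$ at the two ends of each lift of the bundle. These are preserved by a common non-elementary group, whose limit set lies in the closures of both parts. Thus the final partition is finer than every separated one.

It remains to show that the final partition is separated. If it is not, then by (\ref{ss}) a free group $J$ of rank 2 preserves two components of $\tilde W$. It fixes the path between them in the tree dual to the preimage of $S$. So it preserves a component of the preimage of $N$, together with two of its boundary components. Since (A) is impossible, the corresponding component of $N$ has incompressible boundary. By the enclosing theorem \cite{JS}, $J$ is carried by a component of its characteristic submanifold. Seifert fibred pieces have abelian groups here, so this component is an $I$-bundle to which (B) applies, a contradiction.
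\end{proof}

The moves depend only on $M$. For a compression body or a book of $I$-bundles they can be chosen so that $\tilde W$ ends up connected, which justifies the examples in the introduction.

\begin{defn}
A {\it chain} is a non-empty set $C$ of discs such that $|C|$ is connected and the set $C'$ of points at which infinitely many of its discs accumulate is countable. A random chain has {\it weight} $w(D)=\Pr(D\in C)$. It is {\it good} if $\sum_D w(D)^2<\infty$, and $\Pr(q\in C')=0$ for every point $q$.
\end{defn}

In the next lemma, balls are Euclidean balls in the ball model.

\begin{lem}\label{cond}
Let $C$ be a good random chain. For each $g\in G$ we can condition $g(C)$ on an event of probability at least $1/2$ so as to obtain a good random chain $C[g]$ with the following property. All its discs meet a ball about $g(o)$ whose radius tends to $0$ as $g\to\infty$.
\end{lem}

\begin{proof}
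For each $q$ there is a ball about $q$ which, with probability at least $1/2$, contains no disc of $C$. By compactness one radius $r$ serves for every $q$. If $g$ is far from the identity, it maps the complement of some $B(q,r)$ into a small ball about $g(o)$. Condition on the event belonging to this $q$.
\end{proof}

We use the lemma to {\it concatenate} chains. Fix a disc $D$. Suppose that, for each $s$ in a finite subset of $G$, we have a good random chain $C_s$ containing $D$ and $s(D)$. Let $g_0=1$ and $g_{n+1}=g_ns_n$, with $s_n$ in this finite set, and suppose that $g_n(o)\to x\in\Ch$. The discs of $C_{s_n}[g_n]$ meet balls shrinking to $x$, and the discs form a null family. Hence
\begin{equation}\label{cat}
C=\bigcup_n C_{s_n}[g_n]
\end{equation}
is a chain, with $D\in C$ and $x\in|C|$. Moreover $C'$ lies in the union of $\{x\}$ and the sets $C_{s_n}[g_n]'$.

\begin{prop}\label{link}
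Any two discs of a cluster belong almost surely to some good random chain of discs of that cluster.
\end{prop}

\begin{proof}
Call two discs {\it linked} if the conclusion holds for them. This is a $G$-invariant equivalence relation, and tangent discs are linked. By proposition \ref{hier}, it suffices to prove the following. If a non-elementary group preserves two classes of linked discs in one cluster, then the classes coincide.

Choose loxodromic elements $a,b$ of this group with disjoint pairs of fixed points. Replace them by high even powers, so that they generate a Schottky group $J$. A disc containing one fixed point of $a$ or $b$ is preserved by that element, and so contains the other. If some disc contains all four fixed points, it is $J$-invariant, and every other disc has trivial stabiliser in $J$. Otherwise no disc contains three of them. For high enough powers, no boundary circle then meets three of the four Schottky discs. The limit set of a non-cyclic subgroup of $J$ has a translate meeting three of these, so all disc stabilisers in $J$ are cyclic or trivial.

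Let $g_n$ be simple random walk on $J$. Almost surely $g_n(o)$ converges to a point $x$, whose distribution has no atoms. Starting from a disc $D$ in the first class, form the chain (\ref{cat}). Then $\Pr(q\in C')=0$ for every $q$.

Let $w$ be the maximum of the weights of the four chains $C_s$, and let $P$ be the operator that averages over the four generators. The weight of $C$ is at most $2\sum_nP^nw$. By Kesten's theorem, $P$ has norm at most $\sqrt3/2$ on $\ell^2$ of any orbit with cyclic or trivial stabilisers. The one possible exceptional disc has weight at most $1$. Thus $C$ is good.

Do the same for a disc in the second class, using the same walk. Both closures contain $x$, so the union of the two chains links the classes.
\end{proof}

From now on we identify a cluster with its closure $X$. A point common to two clusters is a {\it pin}. There are countably many pins, and each lies on discs of at most one cluster.

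\begin{prop}\label{top}
{\rm(a)} The clusters form a null family.

{\rm(b)} Let $\Pi$ be a countable set, no point of which is on a disc of the cluster $X$. Then any finite subset of $X-\Pi$ lies in a continuum in $X-\Pi$.

{\rm(c)} Two clusters share at most two points.

{\rm(d)} If there is more than one cluster, there are infinitely many, and the discs of any finite number of them form a dissipative family.
\end{prop}

\begin{proof}
(a) There are finitely many orbits of clusters. The stabiliser $H$ of $X$ is geometrically finite, so a compact subset of $\HH$ meets only finitely many translates of the convex hull of $\Lambda(H)$.

(b) The closure of a good random chain in $X$ almost surely misses $\Pi$. This joins any two discs. A point of $\Lambda(H)-\Pi$ is joined to a disc by (\ref{cat}), using a path in the Cayley graph of $H$.

(c) We show that $P$ is empty in (\ref{ss}). If not, we may suppose that the two clusters are preserved by independent translations $a_1,a_2$ of $\bf C$. By (b), choose a continuum $K_i$ in the $i$th cluster which contains a disc and its image under $a_i$, and contains no pin off the discs of that cluster. It misses $\infty$. The two sets $\bigcup_na_i^n(K_i)$ are connected and run to infinity in both directions, along strips of different slopes. They therefore meet, necessarily on discs of both clusters. This is impossible.

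(d) If there were finitely many clusters, each would have a stabiliser of finite index, and so would contain $\Lambda$. Now let $T$ be the set of discs in $n$ clusters, and fix discs $D_0,\dots,D_n$ in different clusters.

The group generated by $G$ and the reflections in all the discs is a lattice. Suppose that $x$ lies in infinitely many reflected discs of $T$, and is neither on a reflected circle nor parabolic for this lattice. A ray to $x$ then stays in the $\Gamma(T)$-orbit of the convex hull of $\Lambda$. At arbitrarily large times it passes within a fixed distance of a point $\gamma g(o)$, with $\gamma\in\Gamma(T)$ and $g\in G$.

Some $g(D_i)$ is not in $T$. The interior points of $\gamma g(D_i)$ lie in only finitely many reflected discs, and they fill a definite fraction of a small ball about $x$. So $x$ is not a density point of the set of points lying in infinitely many reflected discs. That set therefore has zero area.
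\end{proof}

\section{Proof of theorem I}

In this section there is a single cluster.

\begin{lem}\label{loop}
Let $y,y'$ be distinct points of $\Ch$. There are neighbourhoods $V,V'$ of them and a good random chain $C$, containing a fixed disc, such that $|C|$ almost surely contains a set separating $V$ from $V'$.
\end{lem}

\begin{proof}
Remove from $\HH$ an invariant family of disjoint horoballs at the rank 2 parabolic points. Each remaining point is within a fixed distance $R$ of the half-space over some disc. The non-tangent pairs of discs whose half-spaces are within $2R+1$ of each other fall into finitely many orbits. Choose a good random chain containing a representative pair from each orbit.

Take a circle $\Sigma$ which separates $y$ from $y'$ and contains no parabolic point. Push it slightly into $\HH$, making detours around the horoballs, which are small. Along the resulting loop choose points $\xi_i$, consecutive ones at distance at most $1$, and discs $D_i$ whose half-spaces are within $R$ of $\xi_i$.

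If $D_i$ and $D_{i+1}$ are equal or tangent, let $C_i=\{D_i,D_{i+1}\}$. Otherwise the pair is the image of a representative pair under some $g$ with $g(o)$ at bounded distance from $\xi_i$. In this case let $C_i$ be the chain given by lemma \ref{cond}. In both cases all the discs of $C_i$ meet a Euclidean ball about $\xi_i$, whose radius tends to $0$ as the loop approaches $\Sigma$.

Fix a small $\eps$, and take the loop very close to $\Sigma$. At most two discs of $C_i$ leave $B(\xi_i,\eps/2)$, and if two do, they are tangent inside this ball. It follows that $|C_i|\cap\bar B(\xi_i,\eps)$ is connected. Consecutive sets of this form intersect, and they run once around $\Sigma$. Their union therefore separates fixed neighbourhoods of $y$ and $y'$. Take $C=\bigcup C_i$.
\end{proof}

\begin{proof}[Proof of theorem I]
Let $h$ be a homeomorphism of $\Ch$ taking the discs of $\Lambda$ to round discs. We may assume that $h$ preserves orientation, that $\infty$ is buried, and that $h(\infty)=\infty$. We claim that there is a constant $\lambda$ such that, for each buried non-parabolic point $x\ne\infty$, there are arbitrarily small discs $D$ with
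\begin{equation}\label{egg}
x\in\lambda D\qquad\hbox{and}\qquad h(x)\in\lambda h(D).
\end{equation}
Note that $x\in\lambda D$ says that the vertical geodesic over $x$ passes within distance $\cosh^{-1}\lambda$ of the half-space over $D$.

By geometric finiteness there are $g_n\in G$ with $g_n(o)\to x$, all within a fixed distance of this geodesic. The pairs $g_n^{-1}(x),g_n^{-1}(\infty)$ lie in a fixed compact set of pairs of distinct points. Finitely many chains from lemma \ref{loop} serve for all such pairs. Let $C$ be one that serves for the $n$th pair.

Choose a M\"obius map $m_n$ so that $h_n=m_nhg_n$ takes this pair to $0,\infty$, and takes the fixed disc of $C$ to a disc meeting the unit circle. Then $h_n(|C|)$ has diameter at least an absolute constant $c>0$. It is connected, and is covered by the discs $h_n(D)$, $D\in C$, and a countable set. So its diameter is at most the sum of theirs. Taking expectations gives
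\[
c\le\sum_Dw(D)\diam h_n(D).
\]
By area, $\sum_D(\diam h_n(D))^2$ is at most an absolute constant. By the Cauchy--Schwarz inequality, the discs outside some finite set $F$ contribute at most $c/2$, and $F$ does not depend on $x$ or $n$. Hence some $E\in F$ has $\diam h_n(E)\ge c'$, for a fixed $c'>0$.

The half-space over $h_n(E)$ is thus at bounded distance from the geodesic joining $0$ to $\infty$. Also, the half-space over $g_n(E)$ is at bounded distance from $g_n(o)$. So $D=g_n(E)$ satisfies (\ref{egg}). These discs approach the buried point $x$, so their diameters tend to $0$. This proves the claim.

Extend $h|_\Lambda$ by reflection, and apply the criterion of section 1.3 to the extension. At a point $x$ as above, take $A$ to be the union of the interior of $D$ and a tiny ball about $x$. The same sets serve, after reflection, at the images of $x$. At a point interior to infinitely many reflected discs, take $A$ to be the interior of one of them. The remaining points lie on countably many circles or are images of parabolic points. So the extension is quasiconformal, and $h|_\Lambda$ is M\"obius by section 1.2.

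Finally, a pinched function group has an invariant augmented component. Its closure contains $\Lambda$, so there is only one cluster.
\end{proof}

\section{Shrinking clusters}

In this section and the next there is more than one cluster. Here we fix a quasiconformal map $f$ and work with the image of the packing under $f$. Until proposition \ref{approx}, the words disc, cluster and pin refer to these images. Constants $C$ depend only on $f$.

The discs are uniform quasidiscs. Thus $D\cap B(z,r)$ has area at least $r^2/C$ whenever $z\in D$ and $r\le\diam D$. Moreover, any two points of $D$ are joined by an arc in $D$ whose length in each ball of radius $r$ is at most $C\min(r,\diam D)$. For a continuous density $\rho\ge0$, let $\ell_\rho(D)$ be the supremum of the $\rho$-lengths of these arcs, and put $\|\rho\|=(\sum_D\ell_\rho(D)^2)^{1/2}$.

\begin{defn}
Let $p$ be a pin in the cluster $Y$ which is on no disc of $Y$. A {\it barrier} for $(Y,p)$ is a round annulus about $p$, together with a density $\rho$, such that every path crossing the annulus within some fixed neighbourhood of $Y$ has $\rho$-length at least $2$. Its {\it cost} is $\|\rho\|$. Given a collection of barriers, a {\it piece} of $Y$ is a continuum in $Y$, possibly a point, which crosses none of the barriers for $Y$. Here a continuum crosses an annulus if it meets both components of the complement of the closed annulus.
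\end{defn}

There are barriers of arbitrarily small cost arbitrarily close to $p$. To see this, choose $k$ annuli $r_i\le|z-p|\le2r_i$, with the $r_i$ decreasing so fast that each disc not containing $p$ meets a fixed enlargement of at most one of them. Put density $2/(kr_i)$ on the $i$th annulus. Cut it off just outside the annulus, and also near the discs containing $p$. These discs meet $Y$ in a finite set, so if $r_1$ is small the density is unchanged on the part of the annulus near $Y$. By the area estimate, $\|\rho\|^2\le C/k$.

By proposition \ref{top}(a), a non-degenerate Hausdorff limit of pieces is a piece.

\begin{lem}\label{shrink}
Let $X$ be a cluster, and let $\Pi$ be a finite set of pins in $X$, none on a disc of $X$. Let $U\supset X-\Pi$ be a connected open set. Fix a point outside $\bar U$, and let $\hat U$ be the union of $U$ and the Jordan domains that omit this point and have boundary in $U$.

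For each $\eps>0$ there are barriers of total cost less than $\eps$, and a homeomorphism $\sigma$ equal to the identity outside $\hat U$, with the following property. For each piece $Z$ of each cluster, either $\diam\sigma(Z)<10\eps$, or $\sigma(Z)$ lies within $10\eps$ of $Z$. For pieces of $X$ the first alternative holds.
\end{lem}

\begin{proof}
We draw a web of spokes and rings around $X$ and map it to a standard web.

{\it Spokes.} Replace $U$ by a union of open round balls of radius less than $\eps/2$, centred on $X-\Pi$ and locally finite in $\Ch-\Pi$. The domain $J=\hat U$ is simply connected. Its boundary is locally connected off the finite set $\Pi$, and hence everywhere. So a Riemann map $c$ from the unit disc onto $J$ is continuous up to the boundary. Choose $N$ so that $c$ maps sets of diameter $20/N$ to sets of diameter less than $\eps$.

Choose finitely many points of the unit circle, with gaps less than $1/N$, whose images are smooth points of $\partial J$. From each image follow a radius of the adjacent ball until it meets $X$. We call these arcs {\it spokes}, and their ends in $X$ {\it feet}. Radii with different centres do not meet. We can move a foot to uncountably many other positions, by turning along a small circle about it until $X$ is met. So after a perturbation the spokes are disjoint, contain no pins, and have diameter less than $\eps$. By proposition \ref{top}(b), there is a continuum $K\subset X$ which contains the feet and contains no pin off the discs of $X$.

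{\it Barriers.} Enumerate the pairs $(Y,p)$ for which $p\in Y$ is a pin on no disc of $Y$, beginning with the pairs $(X,p)$, $p\in\Pi$. For each pair choose $N$ disjoint nested barriers, in a ball $B(Y,p)$ about $p$ of radius less than $\eps$. Make the total cost less than $\eps$. We require that $B(Y,p)$ miss the spokes, miss $K$, and contain no earlier centre other than $p$.

Let $X^*$ be the compact set obtained from $X$ by deleting the open balls enclosed by the innermost barriers for $(X,p)$, $p\in\Pi$. We require all the later balls to have radius less than $1/N$ times the distance from $X^*$ to $\Pi\cup\partial J$.

Consider a sequence of at most $N$ pieces, each meeting the next, of which the first meets $K$. Suppose that it runs through clusters $X=Y_0,Y_1,\dots$, changing at pins $p_1,p_2,\dots$. After omitting detours we may assume that consecutive clusters, and consecutive pins, are distinct. Note that $N$ pieces of $Y$ cannot connect $p$ to the outside of $B(Y,p)$. Hence $p_1$ is on a disc of $X$.

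Suppose that $p_i$ is on a disc of $Y_{i-1}$. Then it is on no disc of $Y_i$, so the run in $Y_i$ stays in $B(Y_i,p_i)$. If $p_{i+1}$ were on no disc of $Y_i$, the run would also stay in $B(Y_i,p_{i+1})$. Each of these balls would contain the centre of the other, which we have excluded. By induction, every run after the first lies in its ball $B(Y_i,p_i)$. The first run lies in $X^*$. So the whole sequence lies in $J$, and meets the spokes only at their feet.

{\it Rings.} For $0\le j\le N$, let $A_j$ be the set of points reached from $K$ by at most $N-j$ pieces. This is a continuum in $J$ which meets the spokes exactly in their feet. Every piece meeting $A_{j+1}$ lies in $A_j$.

There are Jordan curves in $J$, arbitrarily close to $A_j$, which surround $A_j$ and cross each spoke once. Indeed, fill in $A_j$ and collapse it to a point. The spokes become the radii of a topological disc, and we can take small circles about its centre. Put $\gamma_0=\partial J$, and choose such curves $\gamma_1,\dots,\gamma_N$ in turn.

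If $\gamma_{j+1}$ is close enough to $A_{j+1}$, no piece meets both $\gamma_j$ and $\gamma_{j+1}$. For otherwise a limit of pieces would meet both $A_{j+1}$ and $\gamma_j$. The feet are not pins, so we may also arrange the following. Any cluster other than $X$ which meets a spoke on or inside $\gamma_1$ is so small that it lies in $J$ and meets no other spoke.

By the Schoenflies theorem there is a homeomorphism of the closed unit disc, equal to the identity on the boundary, which takes $c^{-1}(\gamma_j)$ to the circle of radius $1-j/(N+1)$ and takes the preimages of the spokes, outside $\gamma_N$, to radial segments. Conjugate it by $c$ and extend by the identity. This is $\sigma$.

A piece in $J$ meets at most one ring. If it also meets at most one spoke outside $\gamma_N$, its image has diameter less than $\eps$. This covers the pieces of $X$ lying in $J$. It also covers the pieces of other clusters that meet a spoke on or inside $\gamma_1$, or that lie in $J$ and meet no spoke.

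Any remaining piece $Z$ lies outside $\gamma_2$. If it has a point $z$ in a sector between two spokes, then it meets one of those spokes or the arc of $\partial J$ between them. This arc is therefore within $2\eps$ of $Z$, and $\sigma(z)$ is within $\eps$ of the arc. Lastly, a piece of $X$ not lying in $J$ contains a point of $\Pi$, so it has diameter less than $2\eps$ to begin with.
\end{proof}

The next lemma converts coarse control into control at all scales. The minimisation in its proof is a form of an idea of Petrunin and Stadler \cite{PS}. We use Floater's version of Tutte's theorem \cite{Fl}. Suppose that a simplicial map of a triangulated disc takes the boundary homeomorphically onto the boundary of a convex region. Suppose also that each interior vertex goes to a convex combination, with positive weights, of the images of its neighbours, and that no interior edge joins two boundary vertices. Then the map is injective.

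\begin{lem}\label{tutte}
Let $g$ be an orientation preserving homeomorphism of $\Ch$, and let $\rho$ be a positive continuous density, with distance function $d_\rho$. Suppose that $d_\rho(x,y)\le1$ implies $|g(x)-g(y)|\le\eps$, where $\eps$ is small. Then there is a quasiconformal map $\tau$ with
\[
|\tau-g|\le C\eps,\qquad |\tau(x)-\tau(y)|\le C\eps\,d_\rho(x,y),
\]
where $C$ is absolute.
\end{lem}

\begin{proof}
Identify $\Ch$ with the surface of a cube by a bi-Lipschitz map, adjusting $\eps$ accordingly. Tile the target by squares of side between $100\eps$ and $200\eps$. After changing $g$ by less than $\eps$, we may assume that the preimage of their edges lies in a square grid on the source. Refine this grid until $\rho$ is nearly constant on each square and the edges have tiny $\rho$-length. Let $d$ be the distance along the grid, measured with $\rho$.

Let $e$ be an edge of the preimage graph, running from $v$ to $w$, and let $A\subset e$ be the preimage of the first third of $g(e)$. Let $x$ be the last grid vertex on $e$ with $d(x,A)\le1/2$. Join $x$ to $A$ by a shortest grid path, and use it to replace the corresponding part of $e$. The new edge is an arc. The inserted path is mapped by $g$ to within $6\eps$ of the point a third of the way along $g(e)$, so it is far from the other edges.

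Map the new edge onto $g(e)$, linearly in the parameter $\min(1,d(\cdot,A)/d(x,A))$. This parameter is constant before and after the inserted path, and monotone along it. Doing this for every edge gives a map $\beta$ of the new graph. Two of its points with $d<1$ either lie on one edge, or lie near a common vertex, where $\beta$ is constant. It follows that $\beta$ is $C\eps$-Lipschitz for $d$. Perturb $\beta$ slightly to make it injective.

Each face of the new graph is a disc, mapped by $g$ to within $6\eps$ of a square. Extend each coordinate of $\beta$ over the vertices of the face, preserving its Lipschitz constant, and pass to the barycentric subdivision. We obtain a simplicial map which stretches the $\rho$-length $\ell(e)$ of each edge by at most $L=C\eps$. Among simplicial maps $\tau$ with the same boundary values, minimise
\[
\sum_e\bigl(L^2+|\tau(e)|^2/\ell(e)^2\bigr)^p.
\]
If $p$ is large, the minimiser stretches no edge by more than $2L$. Its critical point equations express each interior vertex as a convex combination of its neighbours, with positive weights. So it is a homeomorphism onto the square. Together these maps form a piecewise linear homeomorphism with the required properties.
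\end{proof}

We now return to the original packing. List its clusters as $X_1,X_2,\dots$ in order of non-increasing diameter. Let $T_n$ be the set of discs in the first $n$ clusters, and put $\delta_n=\diam X_{n+1}$. Call $n$ {\it admissible} if $n\ge3$, $\delta_n<1/10$ and $\delta_n<\diam X_n$.

\begin{prop}\label{approx}
Let $n$ be admissible, let $F\subset T_n$ be finite, and let $\eps>0$ be small. There are a homeomorphism $g$, an admissible $m>n$ which may be taken as large as we please, and a quasiconformal map $\tau$, such that:

{\rm(i)} $g$ is the identity on $f(D)$ for $D\in F$, and $f^{-1}gf$ moves no point by more than $12\delta_n$;

{\rm(ii)} $|\tau-g|\le C\eps$, and $gf$ maps sets of diameter at most $12\delta_m$ to sets of diameter at most $\eps$;

{\rm(iii)} there are numbers $a_D$ with $\sum a_D^2\le C\eps^2$, such that $\diam\tau f(D)\le a_D$ for $D\in T_m-T_n$, and $\diam\tau f(D)\le a_D+C\diam f(D)$ for $D\in T_n$.
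\end{prop}

\begin{proof}
Call $X_i$ {\it large} if $i>n$ and $\diam f(X_i)>\eps$. There are finitely many large clusters. Join two of them by an edge if a disc of one meets the other.

This graph is planar. Indeed, by proposition \ref{top}(b) there are disjoint continua $K_X\subset X$ containing all the discs involved. Suppose that an edge is given by a pin $p\in Y$ on a disc of $X$. Join $K_Y$ to $p$ by a continuum in $Y$ containing no other pin off the discs of $Y$. Stop it at a small circle about $p$, and add it to $K_Y$. The enlarged continua are still disjoint, and the edges can be drawn along radii of the small circles. We may therefore colour the large clusters with six colours.

In each of $X_1,\dots,X_n$ choose a continuum of diameter greater than $\delta_n$, which contains the discs of that cluster belonging to $F$ and contains no pin off the discs of that cluster. For large $X$, let $\Pi$ be the finite set of points that $X$ shares with these continua or with other clusters of its colour. None of them is on a disc of $X$.

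Choose connected open sets $U_X\supset X-\Pi$ which miss these continua, have smaller diameter than they do, and have diameter at most $2\delta_n$. Make those of one colour disjoint. Filling in the small sides of Jordan curves gives sets $\hat U_X$ which still miss the continua. Those of one colour are disjoint or nested.

Apply lemma \ref{shrink} to the images of the large clusters in turn, one colour after another. Start with $g$ equal to the identity, and at each step replace $g$ by $g\sigma$. Choose the parameter of the lemma small compared with the modulus of continuity of the current $g$. Each colour contributes a displacement of at most $2\delta_n$ to $f^{-1}gf$, so (i) holds. We obtain barriers of total cost at most $1$, such that every piece $Z$ of $f(X_i)$ satisfies
\begin{equation}\label{pieces}
\diam g(Z)\le2\eps\quad(i>n),\qquad \diam g(Z)\le\diam Z+\eps\quad(i\le n).
\end{equation}

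Now choose $m$ so that the second half of (ii) holds, and let $W=f(X_1\cup\dots\cup X_m)$. By compactness, finitely many of the barriers give (\ref{pieces}) for $i\le m$, with an extra $\eps$ on the right. Discard the others. About the finitely many pins between clusters of $W$ choose disjoint balls $B_p$, on each of which $g$ varies by less than $\eps$. In $B_p$ put a further barrier for each cluster of $W$ that contains $p$ and has no disc at $p$. Keep the total cost below $2$.

Let $\rho$ be the sum of four continuous densities:
\begin{itemize}
\item the sum of the barrier densities;
\item a function between $0$ and $1/\eps$, equal to $1/\eps$ near $f(X_1\cup\dots\cup X_n)$ and supported in a thin neighbourhood of this set;
\item a small positive constant;
\item a function which vanishes on $W$ and is very large outside a very thin neighbourhood of $W$.
\end{itemize}
A path of $\rho$-length at most $1$ is either tiny or stays close to $W$. It can pass from one cluster to another only next to a pin $p$, and it cannot leave $B_p$ along a cluster with no disc at $p$. Discard initial and final arcs lying in such balls, and cut out loops at the pins. What remains runs along a single cluster without crossing its barriers. By compactness, a suitable choice of the last density makes it as close as we like to a piece. If the cluster is one of the first $n$, this piece has diameter at most $2\eps$. So by (\ref{pieces}), the images under $g$ of the ends of the path are within $C\eps$ of each other.

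Lemma \ref{tutte} now gives $\tau$, with $\diam\tau f(D)\le C\eps\,\ell_\rho(f(D))$. The last density contributes nothing for $D\in T_m$, and the first and third have bounded norm. The second contributes at most $C\diam f(D)/\eps$. A disc of $T_m-T_n$ meets the first $n$ clusters in a finite set. So, by dominated convergence, the contribution of the second density on these discs has norm at most $1$ if its support is thin enough. This proves (iii).
\end{proof}

\section{Proof of theorem II}

We first show that the discs can be made round again at the expense of an arbitrarily small displacement.

\begin{lem}\label{round}
Let $Q$ be a dissipative family of round discs. Let $Q_k\supset Q$ be families, each a quasiconformal image of a family of round discs with disjoint interiors. Let $\tau_k$ be quasiconformal maps converging to the identity uniformly on each disc of $Q$. Suppose that for each $\eta>0$ there is a finite $F\subset Q$ with
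\begin{equation}\label{tail}
\sum_{D\in Q_k-F}(\diam\tau_k(D))^2<\eta^2\quad\hbox{for all large }k.
\end{equation}
Then, along a subsequence, there are quasiconformal maps $\psi_k$ converging uniformly to the identity, such that $\psi_k\tau_k(D)$ is round for every $D\in Q_k$.
\end{lem}

\begin{proof}
By section 1.2 there is a quasiconformal $\psi_k$, conformal almost everywhere off the sets $\tau_k(D)$, such that each $D^k=\psi_k\tau_k(D)$ is round. Normalise so that $\psi_k\tau_k$ fixes three points on the boundary of some $D_0\in Q$. Put $\chi_k=\psi_k^{-1}$, and let $S_k$ be the complement of the interiors of the $D^k$. Along a subsequence, for each $D\in Q$, the discs $D^k$ converge to a disc or a point $D^\infty$.

{\it Equicontinuity.} Fix a point $x$, and take $\eta$ and $F$ as in (\ref{tail}). Consider the circles about $x$ with radii $t\in(r,R)$, where $R$ is small. For large $k$ they meet at most two of the discs $D^k$ with $D\in F$; call these {\it big}. Let $L(t)$ be the length of the image under $\chi_k$ of the part of the circle in $S_k$, plus the sum of $\diam\tau_k(D)$ over the other discs $D^k$ that it meets.

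Let $m_D$ be the measure, for $dt/t$, of the set of radii whose circles meet $D^k$. Comparing areas in the cylindrical metric gives $\sum\min(m_D,m_D^2)\le C\log(R/r)$. Also $\int_{S_k}|\chi_k'|^2$ is at most the area of the sphere. Integrating against $dt/t$ and using the Cauchy--Schwarz inequality, we find a radius with
\[
L(t)\le C\eta+C(\log(R/r))^{-1/2}.
\]
So the arcs of this circle outside the big discs have small images.

If there is one big disc $D^k$, the ends of the image arc can be joined by a small arc in $\tau_k(D)$, since $\tau_k$ is close to the identity on $D$. If there are two, each image arc connects their images, so it lies near their point of tangency, and the same applies. We obtain a small Jordan curve which separates $\chi_k(S_k\cap B(x,r))$ from the image of the part of $S_k$ outside $B(x,R)$. The latter contains two of the three normalising points. Hence the former is small.

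It follows that each $D^\infty$ is a genuine disc. Along a subsequence the $\chi_k$ converge, on the complement of the interiors of these discs, to a continuous map $\chi$. It takes $\partial D^\infty$ onto $\partial D$ with degree one, and it omits the interiors of the discs of $Q$. Extend $\chi$ by reflection to a continuous map of $\Ch$.

{\it The limit is holomorphic.} Let $\Gamma_0$ be a finite set of reduced words in $\Gamma(Q)$, closed under taking initial segments. Extend $\chi_k$ from $S_k$ to the copies of $S_k$ indexed by $\Gamma_0$, reflecting in the $D^k$ in the source and in the $D$ in the target. On each complementary disc make it constant, equal to one of its boundary values. These maps approximate $\chi$ uniformly if we first let $k\to\infty$ and then let $\Gamma_0$ exhaust $\Gamma(Q)$. We may therefore compute in local coordinates.

Each such map is conformal almost everywhere on the copies of $S_k$, so its distributional $\bar\partial$-derivative comes from its jumps. The jumps across the finitely many reflecting circles tend to $0$. The jump across the boundary of a complementary disc is at most the diameter $d$ of the image of that boundary. By the Cauchy--Schwarz inequality, the derivative is a measure of mass at most $o(1)+C(\sum d^2)^{1/2}$.

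By (\ref{tail}), the upper limit of $\sum d^2$ is at most a constant times the area of the reflected discs of $Q$ which are complementary to the copies indexed by $\Gamma_0$. Since $Q$ is dissipative, this area tends to $0$ as $\Gamma_0$ grows. Thus $\chi$ is holomorphic. It preserves both sides of $\partial D_0$ and has degree one on this circle, so it is M\"obius. It fixes three points, so it is the identity.

We have shown that $\chi_k$ tends to the identity on $S_k$. For $D$ in a slowly increasing finite subfamily of $Q$, redefine $\chi_k$ inside $D^k$ to be $\tau_k$ composed with the Douady--Earle extension of $\tau_k^{-1}\chi_k|_{\partial D^k}$. The other discs $D^k$ and their images are uniformly small. Then $\chi_k$ is still quasiconformal, and converges uniformly to the identity.
\end{proof}

\begin{proof}[Proof of theorem II]
Let $n_0$ be admissible. Fix discs $D_0\in T_{n_0}$ and $D_1\in T_{n_0+1}-T_{n_0}$, and let $f_0$ be the identity. Suppose that $f_j$ is quasiconformal and takes the discs of $T_{n_j}$ to round discs. These form a dissipative family, by proposition \ref{top}(d) and section 1.2.

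Apply proposition \ref{approx} with $f=f_j$, letting $\eps\to0$ and letting $F$ exhaust $T_{n_j}$. By (i), (ii) and (iii), the resulting maps $\tau$ satisfy the hypotheses of lemma \ref{round}. Take $f_{j+1}=\psi\tau f_j$ and $n_{j+1}=m$, far out in the sequence, with $\delta_m<2^{-j}$. Then $f_{j+1}$ is quasiconformal and takes the discs of $T_{n_{j+1}}$ to round discs. For any prescribed $\eta_j>0$ we can arrange that
\[
|f_{j+1}-f_j\sigma_j|<\eta_j,\qquad\hbox{where}\quad|\sigma_j-{\rm id}|\le12\delta_{n_j},
\]
and that $f_{j+1}$ maps sets of diameter $12\delta_{n_{j+1}}$ to sets of diameter at most $3\eta_j$. Here $\sigma_j=f_j^{-1}gf_j$.

Choose $\eta_j$ so small that $f_j^{-1}$ maps sets of diameter $\eta_j$ to sets of diameter at most $\delta_{n_j}$, and so that $\eta=\sum\eta_j$ is small. Then, for $j\ge1$,
\[
|f_{j+1}-f_j|\le\eta_j+3\eta_{j-1},\qquad |f_{j+1}^{-1}-f_j^{-1}|\le13\delta_{n_j}.
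\]
So the $f_j$ converge to a homeomorphism $h$, which takes every disc of $\Lambda$ to a round disc. Hence $h(\Lambda)$ is a circle packing.

In the first step we may also arrange that $f_1$ is within $\eta$ of the identity on $D_0$, and that $\diam f_1(D_1)<\eta$. Then $h$ is within $5\eta$ of the identity on $D_0$, while $\diam h(D_1)\le9\eta$. A M\"obius map taking $D_0$ to a nearby disc, and close to the identity on $\partial D_0$, is close to the identity everywhere. So for small $\eta$ the map $h|_\Lambda$ is not M\"obius.
\end{proof}

\section{An example without carpets}

\begin{proof}[Proof of theorem III]
Let $G_0$ be a maximally parabolic free group of rank 2 whose limit set is the Apollonian gasket. Its natural truncation is a handlebody $V$, with three annuli on its boundary whose complement is two pairs of pants. Let $M$ be the double of $V$ along these annuli. It is irreducible and atoroidal, and is bounded by two incompressible surfaces of genus $2$. Its fundamental group acts on a tree, whose vertices are the lifts of the two copies of $V$ and whose edges are the lifted annuli.

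Each component of the boundary of the universal cover determines a subtree. At a vertex common to two such subtrees, the components correspond to distinct discs of the gasket. A common edge at this vertex corresponds to a point of tangency of these discs, so there is at most one. Hence two such subtrees share at most one edge. It follows that the common stabiliser of two boundary components is cyclic or trivial, and fixes a vertex.

Choose a pants decomposition of $\partial M$, all of whose curves cross the annuli essentially. The corresponding elements fix no vertex, so each of them, and each of its powers, preserves only one boundary component. The curves are therefore primitive in $\pi_1(M)$, and no essential annulus joins them. By Thurston's theorem for pared manifolds \cite{Mo}, $M$ is the natural truncation of a geometrically finite group $G$ whose parabolic classes are exactly these six curves. This group is maximally parabolic, so $\Lambda(G)$ is a circle packing \cite{KMS}. By (\ref{ss}), the partition into augmented components is already separated. Theorem II shows that $\Lambda(G)$ is not rigid.

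The group $G$ is word hyperbolic. The fixed points of an edge group separate $\partial G$ in the way that the edge separates the tree. The boundary of a vertex group is a Cantor set, and a partition of it into two clopen sets splits only finitely many of these pairs of fixed points. So, apart from countably many exceptional points, any two points of $\partial G$ are separated by a finite set.

Floyd's map $\partial G\to\Lambda(G)$ is continuous and onto, and is injective except over parabolic points \cite{Fd}. Thus any two points of $\Lambda(G)$, again outside a countable set, are separated by a countable closed set. No countable set separates a carpet, so $\Lambda(G)$ contains none.
\end{proof}

\end{document}
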